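\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,geometry,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\re}{Re}

\title{Simple abelian varieties over finite fields with prescribed groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which finite abelian groups are groups of rational points of geometrically simple abelian varieties over $\F_q$.
Over $\F_2$, every nontrivial group occurs infinitely often, on varieties that are also ordinary and principally polarized (Theorem~\ref{two}).
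This answers questions of Kedlaya and of Marseglia and Springer.
For arbitrary $q$ we give a sufficient condition on the invariant factors, with an exponent that is optimal as $q\to\infty$ (Theorem~\ref{field}).
It shows that $(\Z/m\Z)^r$ occurs for all large $r$ once $m>(\sqrt q+1)^4$, a bound that is sharp up to a factor $1+O(q^{-1/2})$.
In large fixed dimension $g$, and for orders close to $q^g$, we show that the rank up to which all groups occur is asymptotic to $2g/5$ (Theorem~\ref{dimension}).
\end{abstract}
\maketitle

\section{Introduction}

Let $q$ be a power of a prime $p$, and let $A$ be an abelian variety of dimension $g$ over $\F_q$.
The group $A(\F_q)$ is isomorphic to
\begin{equation}\label{group}
G=\Z/d_1\Z\times\cdots\times\Z/d_r\Z,\qquad 1<d_r\mid d_{r-1}\mid\cdots\mid d_1,
\end{equation}
where $r$ is the \emph{rank} of $G$.
One would like to know which groups can appear.
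Rybakov \cite{Ry} settled this within any one isogeny class with squarefree Weil polynomial, so the difficulty is to decide which Weil polynomials exist.
In small dimension, the answer is that $G$ should be close to cyclic.
For elliptic curves this is a statistical phenomenon, studied in \cite{BPS,CDKS}.
For simple abelian surfaces, David, Garton, Scherr, Shankar, Smith and Thompson \cite{DGSSST} proved that sufficiently split groups never occur.

In large dimension, progress has come from prescribing the order of $A(\F_q)$.
Howe and Kedlaya \cite{HK} showed that every positive integer is the order of an ordinary abelian variety over $\F_2$.
Kedlaya \cite{Ke} showed that it is the order of infinitely many simple ones, which need not be ordinary.
For each $q$, van Bommel, Costa, Li, Poonen and Smith \cite{BCLPS} realized every large order on a geometrically simple, ordinary, principally polarized variety.
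Marseglia and Springer \cite{MS} observed that such results give the cyclic group of the same order.
By taking products, they obtained all groups when $q\le5$, and for any $q$ all products of cyclic groups of order at least $q^{3\sqrt q\log q}$.
Their noncyclic groups come from varieties that are not simple.
They leave open which groups occur for general $q$, and whether every group occurs on infinitely many simple varieties over $\F_2$.

In this paper we construct simple varieties with groups of large rank.
We say that $G$ \emph{occurs strongly} over $\F_q$ if $G\simeq A(\F_q)$ for some geometrically simple, ordinary, principally polarized abelian variety $A/\F_q$.
For $G$ as in \eqref{group}, put
\[
N=\#G,\qquad Y=(\sqrt q+1)^2,\qquad W_q(G)=\prod_{i=1}^r\min(d_i,Y).
\]
Our first result says that $G$ occurs when $W_q(G)$ is smaller than the square root of its order and the rank is not too large.

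\begin{thm}\label{field}
Fix a prime power $q$ and $\eps>0$.
All but finitely many finite abelian groups $G$ satisfying
\[
r\le(1-\eps)\log_qN\qquad\text{and}\qquad W_q(G)\le N^{1/2-\eps}
\]
occur strongly over $\F_q$, in dimension $\lceil\log_qN\rceil$.
\end{thm}

Both conditions hold if $r\le(1/2-\eps)\log N/\log Y$.
The first is necessary up to $\eps$ in the stated dimension, because $r\le g$ whenever $N$ is coprime to $q-1$ (Lemma~\ref{necessary}).
In the second, $1/2$ cannot be replaced by a larger constant valid for all $q$.
This follows from part (b) of the next result, with $q$ large and $m$ near the upper bound.

\begin{corollary}\label{exponent}
Fix a prime power $q$.
\begin{enumerate}[\upshape(a)]
\item All but finitely many products of cyclic groups, each of order greater than $(\sqrt q+1)^4$, occur strongly over $\F_q$.
\item If $m$ is coprime to $q-1$ and $1<m<(\sqrt q-1)^8/q^2$, then $(\Z/m\Z)^r$ is the group of points of a simple ordinary abelian variety over $\F_q$ for only finitely many $r$.
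\end{enumerate}
\end{corollary}

Both bounds are $q^2+O(q^{3/2})$.
Our construction is uniform in $q$, so it also applies when the dimension is fixed and the field varies, as in \cite{DGSSST}.
A different threshold appears there.

\begin{thm}\label{dimension}
\leavevmode
\begin{enumerate}[\upshape(a)]
\item Let $\eps>0$ and $B\ge1$.
There is a $g_0(\eps,B)$ such that, for all $g\ge g_0$ and all prime powers $q\ge11$, every abelian group with
\[
r\le(2/5-\eps)g\qquad\text{and}\qquad|\log(N/q^g)|\le B/\sqrt q
\]
occurs strongly over $\F_q$ in dimension $g$.
\item Fix integers $g,r$ with $2g/5<r<g/2$.
Among the integers $m$ coprime to $q-1$ with $|\log(m^r/q^g)|\le1/\sqrt q$, the proportion for which $(\Z/m\Z)^r$ is the group of points of any $g$-dimensional abelian variety over $\F_q$ tends to zero as $q\to\infty$.
\end{enumerate}
\end{thm}

For general $q$ these results stop short of a full classification, and we do not compute $g_0$ or the finite exceptional sets.
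Over $\F_2$ we obtain a complete answer.

\begin{thm}\label{two}
Every nontrivial finite abelian group occurs strongly over $\F_2$.
More precisely, for each $N>1$ there are infinitely many isogeny classes of geometrically simple ordinary abelian varieties over $\F_2$, each of which contains, for every abelian group $G$ of order $N$, a principally polarized variety $A$ with $A(\F_2)\simeq G$.
\end{thm}

This answers the question of \cite[\S5]{MS}.
It also answers Kedlaya's question \cite[\S1]{Ke} of whether his varieties can be made ordinary, geometrically simple or principally polarizable.
The trivial group must be excluded, since no variety of order one is both ordinary and geometrically simple \cite{DK}.
For $q>2$ there are only finitely many simple varieties of any given order \cite{Ka}.

\section{Weil polynomials and groups of abelian varieties}\label{background}

We write the Weil polynomial of a $g$-dimensional abelian variety $A/\F_q$ as
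\begin{equation}\label{P}
f_A(x)=x^gP(x+q/x-q-1),\qquad P(u)=\sum_jc_ju^j\in\Z[u].
\end{equation}
Then $P$ is monic of degree $g$, its constant term is $\#A(\F_q)$, and its roots lie in
\[
J=\bigl[-(\sqrt q+1)^2,\,-(\sqrt q-1)^2\bigr].
\]
Conversely, suppose that $P\in\Z[u]$ is monic and irreducible, has all its roots in the interior of $J$, and satisfies $p\nmid P(-1)$.
By the Honda--Tate theorem, \eqref{P} then defines an isogeny class of simple ordinary varieties.
We call such a $P$ \emph{admissible}.
For a root $\pi$ of $f_A$ we put $K=\Q(\pi)$, $\bar\pi=q/\pi$ and
\[
\alpha=\pi+\bar\pi-q-1=-(1-\pi)(1-\bar\pi).
\]
Thus $\alpha$ is a root of $P$, and $K^+=\Q(\alpha)$ is the maximal real subfield of $K$.
We write $\nu_\ell$ and $\nu_\pr$ for normalized valuations.

For $G$ as in \eqref{group}, let $d_i=1$ for $i>r$, and put
\[
N_j=\prod_{i>j}d_i\qquad(j\ge0).
\]
Since $N_{j+1}\mid N_j$, the power series $\sum c_ju^j$ with $N_j\mid c_j$ for all $j$ form an ideal $I_G$ of $\Z[[u]]$.
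The following is the easy direction of Rybakov's criterion \cite{Ry}, written in terms of $P$.

\begin{lemma}\label{necessary}
If $A(\F_q)\simeq G$ and $\gcd(N,q-1)=1$, then $P\in I_G$.
In particular, $r\le g$.
\end{lemma}

\begin{proof}
Let $\ell\mid N$, and let $F$ be Frobenius acting on $\varprojlim A(\overline{\F}_q)[\ell^n]$; we allow $\ell=p$.
The cokernel of $1-F$ is the $\ell$-primary part $G_\ell$ of $G$.
Hence its minors of corank $j$ are divisible by $N_j$, and $\det(T-(1-F))$ lies in the ideal of $\Z_\ell[[T]]$ generated by the $N_jT^j$.
So does its multiple $(1-T)^{-g}f_A(1-T)=P(u)$, where $u=T(q-1+T)/(1-T)$.
As $u/T$ is a unit, this ideal is also generated by the $N_ju^j$.
Finally, $c_g=1$ forces $N_g=1$.
\end{proof}

For the converse we use the description of ordinary varieties due to Deligne \cite{De} and Howe \cite{Ho}, in the form given in \cite[Corollary 4.7 and Theorem 5.4]{Ma}.

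\begin{thm}[Deligne, Howe]\label{deligne}
Let $P$ be admissible.
There is a CM type $\Phi$ of $K$ with the following property.
Each lattice $\Lambda\subset K$ stable under $\pi$ and $\bar\pi$ corresponds to a variety $A$ in the isogeny class, and $A(\F_q)\simeq\Lambda/(1-\pi)\Lambda$.
This variety has a principal polarization if $\Lambda$ is self-dual for $(a,b)\mapsto\Tr_{K/\Q}(\xi a\bar b)$, where $\bar\xi=-\xi$ and $\operatorname{Im}\varphi(\xi)>0$ for all $\varphi\in\Phi$.
\end{thm}

The next proposition combines Rybakov's lattice \cite{Ry} with Howe's use of a ramified prime \cite{Ho}.
We need the group and the polarization on the same variety, so we give a proof.

\begin{prop}\label{realize}
Let $P$ be admissible, and suppose that
\begin{enumerate}[\upshape(i)]
\item $P(0)=N$ and $P\in I_G$;
\item $c_j/N_j$ is coprime to $q-1$ for $0\le j\le r$;
\item $K/K^+$ is ramified at a finite prime not dividing $q-1$.
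\end{enumerate}
Then the isogeny class contains a principally polarized variety $A$ with $A(\F_q)\simeq G$.
\end{prop}

\begin{proof}
Put $\omega=\pi-\bar\pi$.
For each prime $\ell$ we find a lattice $\Lambda_\ell\subset K\otimes\Q_\ell$, stable under $\pi$ and $\bar\pi$, with $\Lambda_\ell/(1-\pi)\Lambda_\ell\simeq G_\ell$, which is self-dual for some imaginary element $\xi_\ell$.
We use the following remark twice.
If $\mathcal O$ is a product of monogenic $\Z_\ell$-orders in a factor of $K^+\otimes\Q_\ell$, and $\mathcal O[\theta]$ is a quadratic $\mathcal O$-order in the corresponding factor of $K\otimes\Q_\ell$, then $\mathcal O[\theta]$ is self-dual for an imaginary element.
Indeed, its trace dual is generated by $((\theta-\bar\theta)\beta)^{-1}$, where $\beta$ generates the different of $\mathcal O$.

Suppose first that $\ell\nmid q-1$.
No prime above $\ell$ divides both $1-\pi$ and $1-\bar\pi$.
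Hence $K\otimes\Q_\ell=K_1\times K_2\times K_3$, where $K_1$ collects the primes dividing $1-\pi$, and $K_2=\overline{K_1}$.
On $K_3$ we take the maximal order, to which the remark applies and on which $1-\pi$ is invertible.

For $K_1$, let $M\subset K^+$ be the span of $e_j=N_j\alpha^j$ for $0\le j\le g$.
In the relation $\sum(c_j/N_j)e_j=0$ the first and last coefficients are $1$, so $e_0,\dots,e_{g-1}$ and $e_1,\dots,e_g$ are both bases of $M$.
Since $\alpha e_{j-1}=d_je_j$, we have $M/\alpha M\simeq G$.
Let $M_1$ be the projection of $M\otimes\Z_\ell$ to $K_1$.
It is a lattice, because the primes of $K^+$ above $\ell$ that divide $\alpha$ split in $K$, and $M_1/\alpha M_1\simeq G_\ell$.
By Hensel's lemma, $\pi$ and $\bar\pi$ lie in the image of $\Z_\ell[\alpha]$ in $K_1$, and $1-\bar\pi$ is a unit there.
So $M_1/(1-\pi)M_1\simeq G_\ell$.
On $K_1\times K_2$ we take $\xi_\ell=\omega$ and the sum of $M_1$ with its dual in $K_2$.
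On that dual, $1-\pi$ is invertible.

Now suppose that $\ell\mid q-1$.
By (i) and (ii), the roots of $P$ have $\ell$-adic valuations $\nu_\ell(d_1),\dots,\nu_\ell(d_g)$.
Factor $P=\prod P_a$ over $\Z_\ell$, where the roots of $P_a$ have valuation $a$.
Let $\mathcal O$ be the product of the orders $\Z_\ell[u/\ell^a]$ in $\Q_\ell[u]/(P_a)$, and take $\Lambda_\ell=\mathcal O[\pi]$.
The remark applies, and
\[
\Lambda_\ell/(1-\pi)\Lambda_\ell\simeq\mathcal O/\alpha\mathcal O\simeq\prod_a(\Z/\ell^a\Z)^{\deg P_a}\simeq G_\ell.
\]

For almost all $\ell$, the lattice $\Lambda_\ell$ is the maximal order and $\xi_\ell$ is a unit.
So the elements $\xi_\ell/\omega$ form the finite part of an idele $\eta$ of $K^+$.
Choose its real components so that $\eta_\infty\omega$ is positive for $\Phi$.
The ramified prime in (iii) belongs to some $K_3$, so we may multiply $\eta$ by a local unit there.
In this way we arrange that the quadratic character of $K/K^+$ is trivial on $\eta$.
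By class field theory, $\eta=\eta_0b\bar b$ with $\eta_0\in K^+$ and $b$ an idele of $K$.
Theorem~\ref{deligne} now applies to $\xi=\eta_0\omega$ and the lattice with completions $b_\ell\Lambda_\ell$.
\end{proof}

To check geometric simplicity we use \cite[Proposition 3]{HZ}.

\begin{thm}[Howe, Zhu]\label{howezhu}
A simple variety over $\F_q$ is geometrically simple if $\Q(\pi^n)=K$ for all $n\ge1$.
If this condition fails, then either the minimal polynomial of $\pi$ lies in $\Z[x^d]$ for some $d>1$, or $K$ contains a root of unity other than $\pm1$.
\end{thm}

\section{Key proposition}\label{keysection}

The existence statements in Theorems~\ref{field} and~\ref{dimension} are special cases of the following result.

\begin{prop}\label{key}
Let $0<\eps\le1/4$ and $B\ge1$, and let $g\ge g_0(\eps,B)$.
Let $q$ be any prime power, and suppose that
\begin{enumerate}[\upshape(i)]
\item $|\log(N/q^g)|\le B/\sqrt q$;
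\item $r\le(1-\eps)g$ and $W_q(G)\le q^{(1/2-\eps)g}$;
\item either $q\le B$ or $d_1\ge q^{5/2+\eps}$.
\end{enumerate}
Then $G$ occurs strongly over $\F_q$ in dimension $g$.
\end{prop}

In this section $g$ is large, implied constants depend only on $\eps$ and $B$, and $o(\cdot)$ refers to $g\to\infty$, uniformly in $q$ and $G$.
We often use $q<Y\le3q$.

We construct $P$ by rounding the coefficients of a polynomial that oscillates on $J$.
This method goes back to Fekete and Szeg\H{o}.
Robinson \cite{Ro} used a version that controls both ends of a polynomial, and rounding is also central to \cite{BCLPS}.
Here the coefficient $c_j$ must be rounded to a multiple of $N_j$, which may be exponentially large in $g$.
We keep the total error small by choosing the order of the roundings according to $G$, and by making the first roundings multiplicatively.

The substitution
\[
u=z^{-1}+qz-q-1=(1-z)(1-qz)/z
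\]
maps the disc $|z|<q^{-1/2}$ conformally onto the complement of $J$ in the Riemann sphere.
It sends $0$ to $\infty$, the point $1/q$ to $0$, and the boundary circle onto $J$.
Put $D_0=1$ and $D_n=z^{-n}+(qz)^n$ for $n\ge1$.
Then $D_n$ is a monic polynomial of degree $n$ in $u$, and
\begin{equation}\label{cheb}
|D_n(u)|\le2q^{n/2}\quad(u\in J),\qquad D_n(0)\ge q^n.
\end{equation}

We say that the construction is in \emph{state} $(i,j)$ when the coefficients still to be fixed are $c_j,\dots,c_{g-i}$.
The initial state is $(1,0)$.
A \emph{lower move} fixes $c_j$ and leads to $(i,j+1)$.
An \emph{upper move} fixes $c_{g-i}$ and leads to $(i+1,j)$.
There are $g$ moves in all, and the $m$th is made from a state with $i+j=m$.
The \emph{weights} of the lower and upper moves from $(i,j)$ are respectively
\[
\beta(i,j)=\frac{N_j}{N}\,Y^jq^{(i+j)/2},\qquad\tau(i,j)=N_{g-i}\,Y^jq^{-(i+j)/2}.
\]

\begin{lemma}\label{path}
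Put $\delta=\eps^2$.
There is a sequence of moves, beginning with a lower move, in which the $m$th move has weight $O(q^{-\delta m})$ for all $m\ge2$, with the exception of some upper moves with $m\le4/\eps$.
These have weight $O(1)$.
\end{lemma}

\begin{proof}
Let $s$ be the number of $d_i$ that exceed $Y$, so that $W_q(G)=N_sY^s$.
Hypotheses (i) and (ii) give $1\le s\le(1/2-\eps)g$.
Hence $\kappa=(g-s)/s\ge1+4\eps$.
For $0\le j\le s$ put
\[
i_j=\max(j+1,\lfloor\kappa j\rfloor),
\]
so that $i_0=1$ and $i_s=g-s$.
We make the lower move that fixes $c_j$ from the state $(i_j,j)$, and upper moves in between.

Extend $\log N_x$ to real $x\in[0,g]$ by linear interpolation.
It is convex because the $d_i$ are nonincreasing.
So $\log\beta$ and $\log\tau$ are convex on the segment from $(0,0)$ to $(g-s,s)$.
Both weights equal $1$ at the first endpoint.
At the second they equal $W_q(G)q^{g/2}/N$ and $W_q(G)q^{-g/2}$.
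It follows that
\begin{equation}\label{line}
\beta(i,j)\le e^Bq^{-\eps(i+j)},\qquad\tau(i,j)\le q^{-\eps(i+j)}\qquad(i=\kappa j,\ 0\le j\le s).
\end{equation}

Consider a lower move with $j\ge1$.
If $i_j=\lfloor\kappa j\rfloor$, then \eqref{line} suffices, since $\beta$ increases with $i$.
Otherwise $i_j=j+1$ and $j<1/(\kappa-1)$, so that $m=2j+1\le1/\eps$.
It is then enough to show that
\[
\beta(j+1,j)\le\frac{3^jq^{2j+1/2}}{d_1\cdots d_j}
\]
is $O(q^{-\eps})$.
This is clear if $q\le B$.
If $q>B$, consider the concave function $j\mapsto\log_q(d_1\cdots d_j)-2j$.
It is at least $1/2+\eps$ at $j=1$ by (iii).
The same holds at $j=s$, because
\[
q^{-2s}d_1\cdots d_s=\frac{NY^s}{q^{2s}W_q(G)}\ge e^{-B}q^{(1/2+\eps)g-s}\ge e^{-B}q^{2\eps g}.
\]
So it is at least $1/2+\eps$ for $1\le j\le s$, as required.

An upper move is made from a state with $i_{j-1}\le i<i_j$.
This implies $j\le i$ and $j\le i/\kappa+2$.
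Increasing $j$ by one multiplies $\tau$ by $Y/\sqrt q\le3\sqrt q$, so \eqref{line} gives
\[
\tau(i,j)\le9q\,\tau(i,i/\kappa)\le9q^{1-\eps i}.
\]
For $i>2/\eps$ this is at most $9q^{-\eps m/4}\le9q^{-\delta m}$.
For $i\le2/\eps$ we have $m\le4/\eps$ and $N_{g-i}=1$, so $\tau(i,j)\le3^jq^{(j-i)/2}\ll1$.
\end{proof}

Fix this sequence of moves.
Let $k=\lfloor\sqrt g\rfloor$, and let $(i_*,j_*)$ be the state after $k$ moves.
Then $i_*+j_*=k+1$ and $1\le i_*,j_*\le k$.
In particular $g-i_*>r$.

\begin{lemma}\label{start}
There is a monic polynomial $P_0=\sum c_ju^j\in\R[u]$ of degree $g$ with the following properties.
\begin{enumerate}[\upshape(a)]
\item We have $c_0=N$, the number $c_j/N_j$ is an integer coprime to $q-1$ for $j<j_*$, and $c_{g-i}\in\Z$ for $i<i_*$.
\item There are points $u_0>u_1>\cdots>u_g$ of $J$ and a constant $c=c(\eps,B)>0$ with $(-1)^nP_0(u_n)\ge cq^{g/2}$ for $0\le n\le g$.
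\end{enumerate}
\end{lemma}

\begin{proof}
We first obtain (a) for a function $F=z^{-g}e^{\psi(z)}$, where $\psi\in\R[z]$ and $\psi(0)=0$.
Such a function has expansions
\[
F=u^g(1+a_1u^{-1}+a_2u^{-2}+\cdots)\ \text{ at }z=0,\qquad F=b_0+b_1u+\cdots\ \text{ at }z=1/q.
\]
For the first move take $\psi=qz\log(N/q^g)$.
Then $b_0=N$, and $|\psi|\le B$ on the circle $|z|=q^{-1/2}$.

For each later move from $(i,j)$ with $i+j\le k$, we add to $\psi$ a real multiple $\eta\phi$ of
\[
\phi=u^jz^{i+j}=z^i(1-z)^j(1-qz)^j.
\]
This leaves $a_1,\dots,a_{i-1}$ and $b_0,\dots,b_{j-1}$ unchanged.
It adds $\eta$ to $a_i$ and $\eta Nq^{-(i+j)}$ to $b_j$.
On the circle we have $|\phi|\le Y^jq^{-(i+j)/2}$.
In an upper move we can therefore make $a_i$ an integer with $|\eta\phi|\le\tau(i,j)$.
By the sieve of Eratosthenes, every interval of a suitable length $H\ll q^\delta$ contains an integer coprime to $q-1$.
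So in a lower move we can make $b_j/N_j$ such an integer with $|\eta\phi|\le H\beta(i,j)$.
By Lemma~\ref{path}, the final $\psi$ is $O(1)$ on the circle.
Its degree is at most $2k$.

The maximum principle, applied to $z^{-2k}\psi$, shows that $\psi\ll1$ also on $|z|=q^{-1/2}(1+1/(2k))$.
Writing $e^\psi=\sum h_nz^n$, we deduce from Cauchy's estimate that
\[
\sum_{n\ge g}|h_n|q^{-n/2}\ll k\bigl(1+1/(2k)\bigr)^{-g}=o(1).
\]
Put $P_1=\sum_{n=0}^gh_nD_{g-n}$.
On the circle $qz=1/\bar z$, and therefore
\begin{equation}\label{realpart}
P_1=2\re F+o(q^{g/2}),\qquad q^{g/2}\ll|F|\ll q^{g/2}.
\end{equation}
Along the upper semicircle the argument of $F$ goes from $0$ to $-g\pi$, since $\psi$ is real at both ends.
Thus $P_1$ satisfies (b).

The difference
\[
E=P_1-F=\sum_{n<g}h_n(qz)^{g-n}-\sum_{n>g}h_nz^{n-g}
\]
is entire in $z$ and vanishes at $z=0$.
Hence the coefficient of $u^{g-i}$ in $P_1$ is $a_i$.
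It remains to correct the low coefficients.
By \eqref{realpart} and the maximum principle, $E\ll q^{g/2}$ on the disc $|z|\le q^{-1/2}$.
The disc $|u|\le1/10$ does not meet $J$, and on it
\[
|z|^{-1}+q|z|\ge q+1-1/10>q^{3/4}+q^{1/4}.
\]
So there $|z|^{-1}>q^{3/4}$, and $|D_n|\ge q^{3n/4}/2$ for $n=\lfloor g/2\rfloor$.
Let $T(u)$ be the Taylor polynomial of $E/D_n$ at $u=0$ of degree less than $j_*$.
By Cauchy's estimate and \eqref{cheb},
\[
TD_n\ll q^{g/2-n/4}(10Y)^k=o(q^{g/2})\qquad\text{on }J.
\]
Also $\deg(TD_n)\le g-i_*$.
The polynomial $P_0=P_1-TD_n$ thus satisfies (b), has the same coefficients as $P_1$ in degrees above $g-i_*$, and is congruent to $F$ modulo $u^{j_*}$.
\end{proof}

\begin{lemma}\label{finish}
Let $L$ be a positive integer with $L\le(qg)^{O(1)}$.
Prescribe a residue class modulo $L$ for each $c_j/N_j$ with $j_*\le j\le g-i_*$.
There is a monic $P\in\Z[u]\cap I_G$ of degree $g$ with these residues, whose other coefficients are those of $P_0$, and which has $g$ distinct roots in the interior of $J$.
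\end{lemma}

\begin{proof}
Starting from $P_0$, make the remaining moves.
From the state $(i,j)$ we add a real multiple $\eta u^jD_n$, where $n=g-i-j$.
This changes only $c_j,\dots,c_{g-i}$.
By \eqref{cheb}, a lower move achieves the prescribed residue with $|\eta|\le LN_jq^{-n}$, and an upper move does so with $|\eta|\le LN_{g-i}$.
On $J$ the resulting changes are at most
\[
2LN_jY^jq^{-n/2}\le2e^BL\beta(i,j)q^{g/2},\qquad2LN_{g-i}Y^jq^{n/2}=2L\tau(i,j)q^{g/2},
\]
respectively.
By Lemma~\ref{path}, their sum is $O(Lq^{-\delta k}q^{g/2})=o(q^{g/2})$.
So $P$ still alternates in sign at $u_0,\dots,u_g$.
\end{proof}

As in \cite{HZ,BCLPS}, we obtain the remaining properties from congruences.
We need two standard facts.
The first is Linnik's theorem in quantitative form \cite[Chapter 18]{IK}: for an absolute constant $C$, all $M\ge2$ and all $x\ge M^C$, there are $\gg x/(M^2\log x)$ primes $\lambda\le x$ with $\lambda\equiv1\pmod M$.
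The second follows from Weil's bound for Hayes characters \cite{Hs}.
For all large $n$ and every prime $\lambda$, there is a monic irreducible polynomial of degree $n$ over $\F_\lambda$ whose $k_1$ lowest coefficients and $k_2$ highest nonleading coefficients take prescribed values, provided that $k_1+k_2\le n/3$ and the prescribed constant term is nonzero.

\begin{proof}[Proof of Proposition~\ref{key}]
The integer $N$ has $O(g\log q)$ prime factors.
So there is a prime $\lambda\equiv1\pmod{8p}$ with $\lambda\nmid N$ and $4q<\lambda\le(qg)^{O(1)}$.
Then $q$ has a square root $\sigma\in\Z_\lambda$, and
\[
u_*=2\sigma-q-1=-(\sigma-1)^2
\]
is a $\lambda$-adic unit.
We apply Lemma~\ref{finish} with $L=p(q-1)\lambda^2$, choosing the residues as follows.
Note that $N_{g-i_*}=1$.

Modulo $q-1$, we take every free $c_j/N_j$ equal to $1$.
Modulo $p$, we use $c_{g-i_*}$ to ensure that $p\nmid P(-1)$.
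Modulo $\lambda$, we require that $P\equiv(u-u_*)Z(u)$ with $Z$ irreducible of degree $g-1$.
The coefficients already fixed by Lemma~\ref{start} determine only the $j_*$ lowest and the $i_*-1$ highest nonleading coefficients of $Z$, and they force $Z(0)\ne0$.
So a suitable $Z$ exists.
Modulo $\lambda^2$, we use $c_{g-i_*}$ to ensure that $\nu_\lambda(P(u_*))=1$.

Now $P$ has a root $\tilde u\in\Z_\lambda$ with $\nu_\lambda(\tilde u-u_*)=1$.
Thus $t=\tilde u+q+1$ satisfies $\nu_\lambda(t^2-4q)=1$.
If $P$ were reducible over $\Q$, then $t$ would be an integer with $0<4q-t^2\le4q<\lambda$, which is impossible.
Hence $P$ is admissible.

The field $K^+$ has two primes above $\lambda$, both unramified, of degrees $1$ and $g-1$.
The element $(\pi-\bar\pi)^2=(\alpha+q+1)^2-4q$ has valuation $1$ at the first and $0$ at the second.
So $K/K^+$ is ramified at exactly one of them.
Proposition~\ref{realize} now gives a principally polarized variety with group $G$.

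Finally, the Galois group of $P$ is transitive and contains a $(g-1)$-cycle.
It is therefore doubly transitive, and the only proper subfield of $K^+$ is $\Q$.
No power of $\pi$ is real, because the class is ordinary.
So if $\Q(\pi^n)\ne K$, then $\Q(\pi^n)$ is an imaginary quadratic field and $K=K^+(\sqrt{-D})$ for some $D\in\Z$.
But then $K/K^+$ is ramified at both primes above $\lambda$ or at neither, according to the parity of $\nu_\lambda(D)$.
This contradiction and Theorem~\ref{howezhu} complete the proof.
\end{proof}

\section{Proof of Theorem~\ref{field} and Corollary~\ref{exponent}}

\begin{proof}[Proof of Theorem~\ref{field}]
We may assume that $\eps\le1/4$.
Apply Proposition~\ref{key} with $g=\lceil\log_qN\rceil$ and $B=q$.
Hypothesis (i) holds because $\log q\le\sqrt q$, and (ii) holds because $N\le q^g$.
Only finitely many groups have $g<g_0(\eps,q)$.
\end{proof}

For the converse we need to know that very split groups do not occur on simple varieties, as in \cite[Theorem 1.1]{DGSSST} for surfaces.
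Part (b) below also explains the quantity $W_q(G)$, which is an upper bound for $\#G[n]$ when $1\le n\le Y$.

\begin{lemma}\label{obstruction}
Let $A/\F_q$ be simple and ordinary of dimension $g\ge2$, with $A(\F_q)\simeq G$ and $\gcd(N,q-1)=1$.
Then
\begin{enumerate}[\upshape(a)]
\item $\prod_{j\ge1}N_j^2\le(4g)^gq^{g(g-1)/2}$;
\item $\#G[n]\le(4\sqrt q)^g$ for every integer $n$ with $-n\in J$.
\end{enumerate}
\end{lemma}

\begin{proof}
The polynomial $P$ is irreducible, and it lies in $I_G$ by Lemma~\ref{necessary}.
Fix a prime $\ell$, and let $v_1\ge\cdots\ge v_g$ be the $\ell$-adic valuations of its roots.
The Newton polygon shows that $\sum_{i>j}v_i\ge\nu_\ell(N_j)$ for every $j$.
Hence
\[
\nu_\ell(\operatorname{disc}P)\ge2\sum_{j\ge1}\sum_{i>j}v_i\ge2\sum_{j\ge1}\nu_\ell(N_j).
\]
On the other hand, $\operatorname{disc}P$ is the square of the determinant of the values of $D_0,\dots,D_{g-1}$ at the roots of $P$.
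Hadamard's inequality and \eqref{cheb} give (a).

For (b), the integer $\#G[n]=\prod_i\gcd(d_i,n)$ divides $N_jn^j$ for every $j$.
So it divides $P(-n)$, which is nonzero and at most $(4\sqrt q)^g$ in absolute value.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{exponent}]
Let $m_0$ be the least integer greater than $Y^2$.
A group as in (a) has $r\le\log N/\log m_0\le\frac12\log_qN$ and $W_q(G)\le Y^r\le N^{\log Y/\log m_0}$.
The last exponent is less than $1/2$, so Theorem~\ref{field} applies.

In (b) the hypothesis forces $q>4$, so $a=\log(\sqrt q-1)$ is positive.
If $(\Z/m\Z)^r$ occurs in dimension $g$, then $r\le g\le r\log m/(2a)$, by Lemma~\ref{necessary} and the Weil bound.
For $r\ge2$, Lemma~\ref{obstruction}(a) gives
\[
r(r-1)\log m\le g\log(4g)+\tfrac12g^2\log q.
\]
If this holds for arbitrarily large $r$, then
\[
\log m\ge\frac{8a^2}{\log q}\ge8a-2\log q,
\]
contrary to the hypothesis.
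\end{proof}

\section{Proof of Theorem~\ref{dimension}}

\begin{proof}[Proof of part \textup{(a)}]
We may assume that $\eps\le1/4$.
For $q\ge11$ we have $Y\le q^{5/4}$, so $W_q(G)\le Y^r\le q^{(1/2-\eps)g}$.
Moreover $d_1\ge N^{1/r}\ge q^{(g-2B)/r}\ge q^{5/2+\eps}$ when $g$ is large in terms of $\eps$ and $B$.
Proposition~\ref{key} applies.
\end{proof}

The obstruction in part (b) is that $c_0$ and $c_{g-1}$ determine $c_1$ to within an error smaller than $N_1$.
As in \cite{DGSSST}, this becomes a condition on the distance $\|\cdot\|$ to the nearest integer.

\begin{proof}[Proof of part \textup{(b)}]
Put $\theta=r/g$, so that $2<1/\theta<5/2$.
Implied constants now depend on $g$.
Suppose that $A(\F_q)\simeq(\Z/m\Z)^r$, with $\dim A=g$ and $\gcd(m,q-1)=1$.
The roots of $P$ are $-q+O(\sqrt q)$, and the geometric mean of their absolute values is $\gamma=m^\theta$.
We can therefore write them as $-\gamma e^{x_i}$, with $\sum x_i=0$ and $x_i\ll q^{-1/2}$.
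Put $T=c_{g-1}\in\Z$.
Since $e^x-e^{-x}=2x+O(|x|^3)$, we have
\[
T=\gamma\sum_ie^{x_i}=g\gamma+O(1),\qquad\frac{c_1}{c_0}=\frac1\gamma\sum_ie^{-x_i}=\frac T{\gamma^2}+O(q^{-5/2}).
\]
By Lemma~\ref{necessary}, $mc_1/c_0=c_1/N_1$ is an integer.
As $m\asymp q^{1/\theta}$, it follows that
\begin{equation}\label{nearint}
T=gm^\theta+O(1),\qquad\|Tm^{1-2\theta}\|\ll q^{1/\theta-5/2}.
\end{equation}

There are $O(\sqrt q)$ possible values of $T$.
For each of them, the first condition in \eqref{nearint} confines $m$ to an interval of length $O(q^{1/\theta-1})$.
On that interval the function $m\mapsto Tm^{1-2\theta}$ has derivative $\asymp1/q$.
So it comes near $O(q^{1/\theta-2})$ integers, and each accounts for $O(q^{1/\theta-3/2})$ solutions of \eqref{nearint}.
In total there are $O(q^{2/\theta-3})$ possible values of $m$.

The integers $m$ under consideration are those coprime to $q-1$ in an interval of length $\asymp q^{1/\theta-1/2}$.
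For large $q$ there are $\gg q^{1/\theta-1/2}/\log\log q$ of them.
The proportion that occur is thus $O(q^{1/\theta-5/2}\log\log q)$, which tends to zero.
\end{proof}

\section{Proof of Theorem~\ref{two}}

Let $q=2$, and fix $N>1$.
Rounding is no longer available, because the order stays bounded while the dimension grows.
We use an explicit family instead.
It is a variant of the family of Kedlaya \cite{Ke}, which builds on work of Madan and Pal and on \cite{HK}; the nonadjacent expansions and the winding number argument below are taken from there.
Kedlaya proves irreducibility with $2$-adic Newton polygons, a method incompatible with ordinarity.
We replace it with a global argument.

Put $\bar x=2/x$ and $u=x+\bar x-3$.
For $a\in\Z[x,\bar x]$ write $\bar a(x)=a(\bar x)$.
On the circle $\Gamma$ given by $|x|=\sqrt2$, this is complex conjugation.
The function
\[
w=\frac{x-1}{\bar x-1}
\]
has modulus one on $\Gamma$, and $1/w$ is holomorphic on and outside $\Gamma$, including at $\infty$.

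An odd prime $\ell$ has a nonadjacent binary expansion $\ell=\sum_{i=0}^ds_i2^i$, with $s_i\in\{0,\pm1\}$, $s_d=1$ and $s_is_{i+1}=0$.
Put $S_\ell=\sum s_ix^i$.
For $\ell=2$ put
\[
S_2=x^2-x-1+\bar x=(x-1)(x+1/w).
\]
Each $S_\ell$ has leading coefficient $1$, satisfies $S_\ell(2)=\ell$, and has no zero with $|x|\ge\sqrt2$.
For odd $\ell$ the last claim holds because $\sum_{i<d}|s_i|2^{(i-d)/2}<\frac12+\frac14+\cdots=1$.
For $\ell=2$ it holds because $|1/w|\le1$ there.
Define
\[
S=\prod_{\ell\mid N}S_\ell^{\nu_\ell(N)},\qquad a_n=(x-1)^nS,\qquad P_n(u)=\frac{a_n-\bar a_n}{x-\bar x}\in\Z[u],
\]
and let $d$ now denote the degree of $S$ at infinity.

\begin{lemma}\label{family}
Let $n$ be large and odd.
Then $P_n$ is monic of degree $n+d-1$, its roots are simple and lie in the interior of $J$, and $P_n(-1)$ is odd.
Moreover $P_n(0)=N$, and $P_n\in I_G$ for every abelian group $G$ of order $N$.
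\end{lemma}

\begin{proof}
At infinity $a_n\sim x^{n+d}$, while the pole of $\bar a_n$ has bounded order.
This gives the degree and the leading coefficient.
Since $a_n$ has no zeros on or outside $\Gamma$, its argument increases by $(n+d)\pi$ along the upper half of $\Gamma$.
So it is real at $n+d-1$ interior points of this arc, and these give all the roots of $P_n$.

Write $a_n=\sum_{i\ge0}b_ix^i+\sum_{i\ge1}b_i'\bar x^i$.
We have $(x^i-\bar x^i)/(x-\bar x)\equiv(u+1)^{i-1}\pmod2$ for $i\ge1$, so $P_n(-1)\equiv b_1+b_1'\pmod2$.
Consider the ring homomorphism $\Z[x,\bar x]\to\F_2[X]/(X^2)$ that sends both $x$ and $\bar x$ to $X$.
It sends $a_n$ to $b_0+(b_1+b_1')X$.
It also sends every $S_\ell$ to $1$, so it sends $a_n$ to $1+nX$.
Hence $P_n(-1)$ is odd.

By Hensel's lemma, $X^2-(u+3)X+2$ has roots $x\equiv2$ and $\bar x\equiv1\pmod u$ in $\Z[[u]]$.
In this ring $x-\bar x\equiv1$ and $S_\ell\equiv\ell\pmod u$, while $u^n\mid\bar a_n$.
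So $P_n(0)=N$, and for $j<n$ the coefficient of $u^j$ in $P_n$ is divisible by $\ell^{\max(0,\nu_\ell(N)-j)}$.
For any group of order $N$ we have $\nu_\ell(N_j)\le\max(0,\nu_\ell(N)-j)$.
The last claim follows.
\end{proof}

Let $\mu$ be the average of the harmonic measures of the exterior of $\Gamma$ at $\infty$ and at $2$.
It is invariant under conjugation, so we also regard it as a measure on $J$.
Suppose that a Laurent polynomial $R$ has leading term $x^e$ and no zeros with $|x|>\sqrt2$.
Then $\log|R/x^e|$ is harmonic outside $\Gamma$, and so
\begin{equation}\label{mean}
\int\log|R|\,d\mu=e\log\sqrt2+\tfrac12\log|R(2)/2^e|=\tfrac12\log|R(2)|.
\end{equation}
The next lemma is an instance of the classical energy argument of Fekete.

\begin{lemma}\label{equidistribution}
Consider a sequence of monic irreducible polynomials in $\Z[u]$ with all roots in $J$, with bounded constant terms, and with degrees tending to infinity.
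Then their roots become equidistributed with respect to $\mu$.
\end{lemma}

\begin{proof}
Write $\mathcal E(\mu_1,\mu_2)=\iint\log|u-u'|\,d\mu_1(u)\,d\mu_2(u')$, and let $\mu'$ be a weak limit of the root measures.
The constant terms are bounded nonzero integers, so $\int\log|u|\,d\mu'=0$.
The discriminants are nonzero integers, so $\mathcal E(\mu',\mu')\ge0$, as one sees by truncating the kernel from below.
By \eqref{mean}, we have $\int\log|u-u'|\,d\mu(u)=\frac12\log|u'|$ for $u'\in J$.
Since $|u|=|x-1|^2$ on $\Gamma$, we also have $\int\log|u|\,d\mu=0$.
Thus $\mathcal E(\mu,\mu')=\mathcal E(\mu,\mu)=0$, and so $\mathcal E(\mu'-\mu,\mu'-\mu)\ge0$.
But $\mathcal E$ is negative definite on differences of compactly supported probability measures of finite energy \cite[Lemma I.1.8]{ST}.
Hence $\mu'=\mu$.
\end{proof}

Write $N=h^e$, where $h$ is not a perfect power.

\begin{lemma}\label{irreducible}
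Let $n$ be large and coprime to $2e$.
Then $P_n$ has a monic irreducible factor $Q_n$ with $Q_n(0)=N$, and $\deg Q_n\to\infty$ as $n\to\infty$.
Its other monic irreducible factors have constant term $1$ and belong to a finite set independent of $n$.
\end{lemma}

\begin{proof}
Let $Q$ be a monic irreducible factor of $P_n$.
Let $\pi$ be an associated Weil number and $K=\Q(\pi)$, so that $Q(0)=\Nm_{K/\Q}(\bar\pi-1)$.
The elements $\pi-1$ and $\bar\pi-1$ are coprime, and
\begin{equation}\label{relation}
(\pi-1)^nS(\pi)=(\bar\pi-1)^nS(\bar\pi).
\end{equation}
Equivalently, $w(\pi)^n=\rho(\pi)$, where $\rho=\bar S/S$.

Suppose that $Q(0)=1$.
Then $w(\pi)$ is a unit whose conjugates all have modulus one, so $w(\pi)$ and $\rho(\pi)$ are roots of unity.
Now $S$ has a zero other than $0$ and $1$, and this is a pole of $\rho$ but neither a zero nor a pole of $w$.
So $w$ and $\rho$ are multiplicatively independent modulo constants.
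By the theorem of Ihara, Serre and Tate \cite{La}, two such rational functions are simultaneously roots of unity at only finitely many points.
This confines $Q$ to a finite set.

Suppose from now on that $Q(0)>1$.
There are at most $\log_2N$ such factors.
Now $w(\pi)$ is not a root of unity, so a given $Q$ divides $P_n$ for at most one $n$.
There are finitely many possible $Q$ of each degree, so $\deg Q\to\infty$ as $n\to\infty$.
Lemma~\ref{equidistribution} and \eqref{mean} then give, for each $\ell\mid N$,
\begin{equation}\label{arch}
\log\Nm_{K/\Q}S_\ell(\pi)=(\log\ell+o(1))\deg Q.
\end{equation}

Put $\phi_\ell(Q)=\nu_\ell(Q(0))/\nu_\ell(N)$.
Let $\pr$ be a prime of $K$ above $\ell$ that divides $\bar\pi-1$.
Then $\pi\equiv2\pmod\pr$, so $\pi-1$ and the $S_{\ell'}(\pi)$ with $\ell'\ne\ell$ are units at $\pr$.
By \eqref{relation},
\[
\nu_\ell(N)\,\nu_\pr(S_\ell(\pi))\ge n\,\nu_\pr(\bar\pi-1).
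\]
As $S_\ell(\pi)$ is an algebraic integer, summing over $\pr$ gives $\Nm_{K/\Q}S_\ell(\pi)\ge\ell^{n\phi_\ell(Q)}$.
Comparing with \eqref{arch}, we find that $\phi_\ell(Q)\le(\deg Q)/n+o(1)$.
The degrees sum to less than $n+d$, so
\[
\sum_Q\max_{\ell\mid N}\phi_\ell(Q)\le1+o(1),\qquad\text{while}\qquad\sum_Q\phi_\ell(Q)=1\quad\text{for each }\ell\mid N.
\]
The numbers $\phi_\ell(Q)$ lie in a fixed finite set.
So for large $n$ they do not depend on $\ell$, and $Q(0)=N^\phi$ for some rational $\phi$ with $0<\phi\le1$.

Finally, $\rho$ is an $e$th power in $\Q(x)$, and $\gcd(n,e)=1$.
So every valuation of $w(\pi)$ is divisible by $e$, and therefore so is every valuation of $\bar\pi-1$.
Hence $Q(0)=h^{e\phi}$ is an $e$th power, and $h^\phi\in\Z$.
Since $h$ is not a perfect power, $\phi=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
Let $n$ be large and coprime to $2e$.
By Lemmas~\ref{family} and~\ref{irreducible}, $Q_n$ is admissible and $Q_n(0)=N$.
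The quotient $P_n/Q_n$ is a unit of $\Z[[u]]$, so $Q_n\in I_G$ for every abelian group $G$ of order $N$.

We next arrange for a ramified prime.
Put $u_*=2\sqrt2-3$.
Letting $x\to\sqrt2$ in the definition of $P_n$ gives
\[
P_n(u_*)=a_n'(\sqrt2)=(\sqrt2-1)^{n-1}\bigl(nS(\sqrt2)+(\sqrt2-1)S'(\sqrt2)\bigr).
\]
Choose a prime $\lambda>N$ with $\lambda\equiv1\pmod8$, and fix $\sqrt2\in\Z_\lambda$.
We take $\lambda$ large enough that $S(\sqrt2)$ is a $\lambda$-adic unit, and that $C(u_*)$ is a unit for each of the finitely many exceptional factors $C$ in Lemma~\ref{irreducible}.
Then $\nu_\lambda(Q_n(u_*))=1$ for all large $n$ coprime to $2e$ in a suitable class modulo $\lambda^2$.
There are infinitely many such $n$, since $\lambda\nmid2e$.
For these $n$, the field $K^+$ attached to $Q_n$ has a prime above $\lambda$ at which $\alpha-u_*$ has valuation one.
So does
\[
(\pi-\bar\pi)^2=(\alpha-u_*)(\alpha-u_*+4\sqrt2),
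\]
and hence $K/K^+$ is ramified there.
By Proposition~\ref{realize}, every group of order $N$ is the group of points of a principally polarized variety in the class.

It remains to exclude the two alternatives in Theorem~\ref{howezhu}.
The function $\bar x$ is holomorphic outside $\Gamma$, with values $0$ at $\infty$ and $1$ at $2$.
So $\int\re x\,d\mu=1/2$.
By Lemma~\ref{equidistribution}, $\Tr_{K/\Q}\pi\ne0$ for large $n$, which rules out the first alternative.

Suppose that $K$ contains a root of unity $\zeta\ne\pm1$.
Then $K=K^+(\zeta)$, and the ramification above $\lambda$ forces $\lambda$ to divide the order of $\zeta$.
Let $\pr$ be a prime of $K$ dividing $\pi-1$.
Its norm is at most $N<\lambda$, so $\pr\nmid\lambda$, and the $\lambda$th roots of unity remain distinct modulo $\pr$.
This is impossible in a field with fewer than $\lambda$ elements.
The class is therefore geometrically simple.
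Since $\deg Q_n\to\infty$, we obtain infinitely many classes.
\end{proof}

\end{document}
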